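# Exact current and counting statistics of a multichannel quantum wire coupled to an off-resonant quantum dot

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a quantum dot that backscatters the $N$ channels of a repulsively interacting wire with arbitrary, unequal amplitudes. Summing the real-time perturbation series to all orders, we obtain the current in each channel at any voltage and temperature. It has the Landauer form, with transmissions averaged over a solution of a one-dimensional Schrödinger equation. At zero temperature we also obtain the joint statistics of the transmitted charges in closed form. The same formulas describe a multichannel contact in series with an Ohmic resistor of any size.

## I. Introduction

Away from resonance, a quantum dot acts on a quantum wire as a barrier, which repulsive interactions make opaque at low energy [1]. Liu and Ng [2] described this crossover by a current $I\propto V\mathcal T$ with a renormalized transmission $\mathcal T(V)$. They used this form both for an empty level and for a singly occupied one, treating spin as a passive label. Their formula gives the leading power at low voltage, but only interpolates across the crossover.

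Exact results are known when the barrier has a single energy scale. One channel was solved in Refs. [3,4], and its zero-temperature counting statistics was given in Ref. [5]. Two equal channels were solved in Ref. [6]. For $N$ equal channels, Fendley and Saleur [7] conjectured the zero-temperature current, and Lukyanov [8] extended it to finite temperature.

A real scatterer reflects different channels differently, and then there are $N$ independent scales. This case has been treated by the renormalization group for weak interaction or large conductance [9]. We know of no exact transport result for it at general interaction strength.

In this paper we allow any $N$, any Luttinger parameter $0<g<1$ and any amplitudes. We derive (i) the current in each channel at all $V$ and $T$, (ii) its complete weak- and strong-barrier series at $T=0$, and (iii) all joint cumulants of the transmitted charges at $T=0$.

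The method builds on the work of Bazhanov, Lukyanov and Zamolodchikov [4,10], from whom we take the auxiliary oscillator, the functional relation and the use of analyticity in the voltage. The link to Schrödinger equations comes from Refs. [11]. A potential of the product form used below occurs in the proposal of Kotousov and Lukyanov [12] for the spectrum of a generalized Gaudin model. We do not assume that proposal. The functional relation leaves the dependence on the individual amplitudes undetermined, and we fix it by computing one residue at every order.

With $e=\hbar=k_B=1$, the Hamiltonian is

$$
\begin{aligned}
H&=H_0-V\sum_a\theta_a+\sum_a u_a(B_a+B_a^\dagger),\\
H_0&=-iv_F\sum_a\int dx\,(\psi_{Ra}^\dagger\partial_x\psi_{Ra}-\psi_{La}^\dagger\partial_x\psi_{La})+\frac{V_0}{2}\int dx\,\rho^2 .
\end{aligned}\tag{1}
$$

Here $\rho$ is the total density and $g=(1+NV_0/\pi v_F)^{-1/2}$. The variable $\theta_a$ is the charge that has passed the dot in channel $a$, and $B_a\propto\psi_{La}^\dagger(0)\psi_{Ra}(0)\propto e^{-2\pi i\theta_a}$. Any backscattering matrix can be brought to this diagonal form, with $u_a\ge0$, by separate unitary rotations of right and left movers. We define

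$$
\alpha=\frac{1-g}{N},\qquad r=\frac{\alpha}{g},\qquad \omega=gV. \tag{2}
$$

We work in the limit of infinite bandwidth, with $\langle B_a(t)B_a^\dagger(0)\rangle_0\simeq(it)^{2\alpha-2}$ at short times.

To state the main result, let $x$ now denote the logarithm of an energy, and put

$$
\mathcal T_a(x)=\frac{1}{1+\kappa_ae^{-2\alpha x}},\qquad
U(x)=\frac{e^{2x}}{\prod_a\mathcal T_a(x)},\qquad
\kappa_a=\frac{4^\alpha(2\pi u_a)^2}{\Gamma(1-\alpha)^2}. \tag{3}
$$

Let $\psi$ be the real solution, decaying as $x\to+\infty$, of

$$
-(2\pi T)^2\psi''+U\psi=\omega^2\psi. \tag{4}
$$

Then the current in channel $a$ is

$$
\boxed{\;I_a=\frac{V}{2\pi}\,\frac{\overline{\mathcal T}_a}{1+r\sum_b\overline{\mathcal T}_b},\qquad
\overline{\mathcal T}_a=\frac{\int\mathcal T_a\,U\psi^2\,dx}{\int U\psi^2\,dx}\;}\tag{5}
$$

Section II derives Eq. (5). Section III treats zero temperature and the counting statistics. Section IV applies the results to a dot in a spinful wire, and Section V discusses their scope.

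## II. ($T>0$) Non-equilibrium current for unequal backscattering amplitudes

In this section energies are measured in units of $2\pi T$. We first express the current through a function $A$. We then find four properties that determine $A$ uniquely, and show that a Wronskian of Eq. (4) has the same four properties.

After bosonization $H_0$ is quadratic, so the equation of motion is

$$
\dot\theta_a=\dot\theta_a^{\,0}+\frac1{2\pi}\sum_b(\delta_{ab}-\alpha)(V-2\pi\hat W_b),\qquad \hat W_b=-iu_b(B_b-B_b^\dagger). \tag{6}
$$

Here $\theta_a^0$ is the free field and $\hat W_b$ is the rate of backscattering. In the interaction picture we write $b_a^+=u_aB_a(t)e^{-pt}$ and $b_a^-=u_aB_a^\dagger(t)e^{pt}$, with $p=i\omega$. The mean rate in the steady state is $W_a=2\,\mathrm{Im}\langle b_a^+\rangle$. Free thermal averages vanish unless they are neutral in every channel, and then

$$
\Big\langle\prod_j b^{\sigma_j}_{a_j}(t_j)\Big\rangle_0=\prod_ju_{a_j}e^{-p\sigma_jt_j}\prod_{j<k}\Big[2i\sinh\frac{t_j-t_k-i0}{2}\Big]^{c_{jk}},\qquad c_{jk}=2\sigma_j\sigma_k(\delta_{a_ja_k}-\alpha). \tag{7}
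$$

For a group of operators, let $Q_a$ be the sum of the $\sigma_j$ in channel $a$, and let $Q=\sum_aQ_a$. The dimension of the group is

$$
\Delta=\sum_aQ_a^2-\alpha Q^2\ \ge\ g\sum_aQ_a^2. \tag{8}
$$

We define time-ordered integrals by analytic regularization: add $\eta$ to every $c_{jk}$ and continue from large $\eta$ to zero. When $\nu\ge2$ consecutive points coalesce, the integral scales with their extent to the power

$$
d=\sum_aQ_a^2-1+\alpha(\nu-Q^2).
$$

A pole at $\eta=0$ requires $d$ to be a non-positive integer. We take $\alpha$ irrational. Then $d$ is an integer only if $\nu=Q^2$, in which case $d\ge1$. Every ordered integral is therefore regular at $\eta=0$, and contour deformations valid at large $\eta$ remain valid there. Rational $\alpha$ follows by continuity of the final formulas.

This prescription drops only vacuum energy. Indeed, the inequalities $\nu\ge|Q|$, $\sum_aQ_a^2\ge\max(|Q|,Q^2/N)$ and $N\alpha<1$ give $d>0$ unless all $Q_a=0$. In that remaining case $d>-1$, so only the term proportional to the identity can diverge.

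Now expand $\langle b_a^+\rangle$ in nested commutators. Let $O$ be a string of later operators with charges $Q_c$ and $Q$. By Eq. (7), the commutator $-i[O,b_c^\sigma]$ replaces the ordering phases by

$$
2\sin\pi\sigma(Q_c-\alpha Q)=-\sigma(-1)^{Q_c}\,2\sin\pi\alpha Q. \tag{9}
$$

Thus a string stops growing when its total charge reaches zero. For a neutral string of length $2n$, the factors $(-1)^{Q_c}$ multiply to $(-1)^n$ and the factors $-\sigma$ to $(-1)^{n-1}$. Hence

$$
\langle b_a^+\rangle=-\sum_{w:\,a_1=a}\ \prod_{j=1}^{2n}u_{a_j}\prod_{k=1}^{2n-1}2\sin(\pi\alpha Q^{(k)})\;J_w(p), \tag{10}
$$

$$
J_w(p)=\int_{[0,1]^{2n-1}}\prod_k y_k^{\,pQ^{(k)}+\Delta^{(k)}}\frac{dy_k}{y_k}\ \prod_{j<l}(1-y_j\cdots y_{l-1})^{c_{jl}}. \tag{11}
$$

Here $0=t_1>\dots>t_{2n}$ and $y_k=e^{t_{k+1}-t_k}$. The superscript $(k)$ refers to the first $k$ operators. The sum runs over strings $w$ that are neutral in every channel and have $Q^{(k)}\ge1$ for $k<2n$. From here on $p$ may be complex.

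Following Ref. [4], we write Eq. (10) as a logarithmic derivative. Put $q=e^{i\pi\alpha}$ and $z=e^{-2\pi ip}$. On states $|m\rangle$, $m\ge0$, define

$$
L_+|m\rangle=|m+1\rangle,\qquad L_-|m\rangle=(1-q^{2m})|m-1\rangle,
$$

and set

$$
A(p,\kappa)=(1-z)\,\mathrm{Tr}\Big\langle z^{\hat m}\,\mathrm T\exp\Big[-\int_0^{2\pi}d\tau\sum_{a,\sigma}L_\sigma b_a^\sigma(-i\tau)\Big]\Big\rangle_0. \tag{12}
$$

At each order the trace converges for $|z|<1$ and is rational in $z$. Each term is a closed path $m(\tau)$, for which $z^{m(0)}$ and the bias factors combine into $\exp(-ip\int m\,d\tau)$. Its weight is therefore invariant under rotations of the $\tau$ circle. Consequently $\kappa_a\partial_{\kappa_a}$ inserts $-2\pi L_+b_a^+(0)$ into the trace.

Take $\mathrm{Re}\,p\ge0$ and deform the contour to $0\to-t_0\to-t_0-2\pi i\to-2\pi i$. Thermal periodicity moves the last leg to the other end of the trace, with $z$ compensating the bias factors. The two horizontal legs then generate the nested commutators of $L_+b_a^+(0)$. The definitions give

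$$
q^{Q}L_+^QL_--q^{-Q}L_-L_+^Q=(q^Q-q^{-Q})L_+^{Q-1}.
$$

So each commutator produces the same factor (9) as before, and a string of charge $Q$ carries the operator $L_+^Q$.

Let $t_0\to\infty$. By Eq. (8), a string with some $Q_c\ne0$ is suppressed at least as $e^{-gt_0}$, up to powers of $t_0$. A fully neutral string factorizes from the vertical leg, which gives $A$. Therefore

$$
\langle b_a^+\rangle=-\frac1{2\pi}\,\kappa_a\partial_{\kappa_a}\ln A. \tag{13}
$$

Let $(\ln A)_n$ be the term of degree $n\ge1$ in the $\kappa_a$, and let $e_n$ be the $n$th elementary symmetric polynomial, with $e_n=0$ for $n>N$. The four properties are as follows.

**(a)** $(\ln A)_n$ is meromorphic in $p$ and analytic for $\mathrm{Re}\,p\ge0$.

**(b)** In that half-plane it is $O(|p|^{1-2n\alpha})$ at large $|p|$.

**(c)** At $p=n\alpha-1$ it has at most a simple pole, with residue

$$
4^{-n\alpha}\,\frac{\Gamma(1-n\alpha)}{\Gamma(n\alpha)}\,e_n(\kappa). \tag{14}
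$$

**(d)** The following combination is even in $p$:

$$
M(p,\kappa)=\frac{e^{i\pi p}A(p,q^{-2}\kappa)+e^{-i\pi p}A(p,q^{2}\kappa)}{A(p,\kappa)}. \tag{15}
$$

For (a), Eq. (11) shows that poles can occur only where $pQ^{(k)}+\Delta^{(k)}+j=0$ for an integer $j\ge0$. By Eq. (8), all of these have $\mathrm{Re}\,p<0$.

For (b), substitute $t_k-t_{k+1}=\ell_k\,e^{-i(\arg p)/2}/|p|$. This rotation meets no zero of the hyperbolic sines and makes the bias factor decay exponentially in every $\ell_k$. Scaling then gives $|p|^{-d}$, where $d=2n\alpha-1$ is the degree of the whole string.

For (c), the pole condition at $p=n\alpha-1$ reads

$$
\alpha Q^{(k)}(n-Q^{(k)})+\sum_a\big(Q_a^{(k)}\big)^2-Q^{(k)}+j=0.
$$

Since $\alpha$ is irrational, this forces $Q^{(k)}=n$, $j=0$ and all $Q_a^{(k)}\in\{0,1\}$. So the string consists of $n$ operators $b^+$ in distinct channels, followed by the matching $b^-$. The amplitudes of these strings add up to $(n!)^2e_n(u^2)$. For $n>N$ there are none.

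For $n\le N$, the integral over $y_n$ has residue $1/n$ and splits the string into two halves. Each half contributes

$$
\int_{0=t_1>\dots>t_n}\prod_{j<k}\Big(2\sinh\frac{t_j-t_k}{2}\Big)^{-2\alpha}
=\frac{\Gamma(1-n\alpha)}{(n-1)!\,\Gamma(1-\alpha)^n}\prod_{k=1}^{n-1}\frac{\pi}{\sin\pi k\alpha}.
$$

To evaluate it we put $v_j=e^{t_j}$ and used Selberg's integral [13],

$$
\int_{[0,1]^m}\prod_jv_j^{\beta-1}(1-v_j)^{\beta'-1}\prod_{j<k}|v_j-v_k|^{2\gamma}\,d^mv
=\prod_{j=0}^{m-1}\frac{\Gamma(\beta+j\gamma)\Gamma(\beta'+j\gamma)\Gamma(1+(j+1)\gamma)}{\Gamma(\beta+\beta'+(m+j-1)\gamma)\Gamma(1+\gamma)},
$$

with $m=n-1$, $\beta=(n-1)\alpha$, $\beta'=1-2\alpha$ and $\gamma=-\alpha$. It converges because $n\alpha<1$.

The sine factors in Eq. (10) are $2\sin(\pi n\alpha)\prod_{k<n}(2\sin\pi k\alpha)^2$, and Eq. (13), summed over $a$, supplies $2\pi/n$. The residue is therefore

$$
\frac{(2\pi)^{2n}\,\Gamma(1-n\alpha)}{\Gamma(1-\alpha)^{2n}\,\Gamma(n\alpha)}\,e_n(u^2),
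$$

which equals Eq. (14).

For (d), define $M$ by the trace in Eq. (12), without the factor $1-z$, with the oscillator replaced by a spin $1/2$:

$$
\hat m\to s_z,\qquad L_\pm\to s_\pm,\qquad s_+|{\downarrow}\rangle=|{\uparrow}\rangle,\qquad s_-|{\uparrow}\rangle=(q-q^{-1})^2|{\downarrow}\rangle.
$$

Reversing the spin and all charges shows that this $M$ is even in $p$. We must show that it obeys Eq. (15).

Place the oscillator loop at times $t_j=-i\tau_j$ and the spin loop at $t_k=\delta-i\tau_k$, with $\delta>0$. Impose channel neutrality on the two loops together, and couple them by

$$
\prod_{j,k}e^{c_{jk}(t_k-t_j)/2}\,(1-e^{t_j-t_k})^{c_{jk}}.
$$

Each loop has zero total charge, so this factor is periodic in every $\tau$. The double trace is analytic in $\delta$, and an imaginary shift of $\delta$ only rotates one loop. Hence it does not depend on $\delta$. As $\delta\to\infty$ the factor has modulus $\exp(-\delta\sum_aQ_a^2)$, where $Q_a$ are the charges of one loop. The double trace therefore equals $MA/(1-z)$.

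As $\delta\to0$ the loops merge, and each pair acquires the phase $\exp[-\tfrac{i\pi}{2}c_{jk}\,\mathrm{sgn}(\tau_k-\tau_j)]$. The signs from equal channels multiply to $(-1)^{\sum_aQ_a^2}=1$. The remaining phases give $\prod_kq^{2\sigma_km(\tau_k)}$. The merged loop is thus a trace of the type (12), with

$$
\hat L_\pm=L_\pm+q^{\pm2\hat m}s_\pm .
$$

The vectors $|m\rangle'=|m,{\uparrow}\rangle+(1-q^{-2})q^{-2m}|m+1,{\downarrow}\rangle$ span an invariant subspace:

$$
\hat L_+|m\rangle'=q^2|m+1\rangle',\qquad \hat L_-|m\rangle'=(1-q^{2m})|m-1\rangle'.
$$

On the quotient, with basis $|m,{\downarrow}\rangle$, the operators act as $q^{-2}L_+$ and $L_-$. Adding the two traces gives $MA=z^{1/2}A(p,q^2\kappa)+z^{-1/2}A(p,q^{-2}\kappa)$, which is Eq. (15).

We now show that (a)–(d) determine $A$. Suppose two series with constant term one have these properties and agree below order $n$. Let $f(p)$ be their difference at order $n$. By (d), the function $4\sin(\pi n\alpha)\sin\pi(p-n\alpha)\,f(p)$ is even. Therefore

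$$
h(p)=\frac{\Gamma(p+n\alpha)}{\Gamma(p+1-n\alpha)}f(p)
=-\frac1\pi\,\Gamma(n\alpha+p)\Gamma(n\alpha-p)\sin\pi(p-n\alpha)\,f(p) \tag{16}
$$

is even. By (a) and (b), $h$ is analytic and bounded for $\mathrm{Re}\,p\ge0$. Being even, it is entire and bounded, hence constant. By (c), $f$ is finite at $p=n\alpha-1$, so $h$ vanishes there. Thus $f=0$.

Next consider Eq. (4) in the form $\psi''=(p^2+U)\psi$, where $U=\sum_le_l(\kappa)e^{2(1-l\alpha)x}$. Let $\Omega(x)$ be the term-by-term antiderivative of the large-$x$ expansion of $\sqrt U$. We use two solutions:

$$
\chi\simeq\sqrt{\frac\pi2}\,U^{-1/4}e^{-\Omega}\quad(x\to+\infty),\qquad
\phi=\frac{(e^x/2)^p}{\Gamma(p+1)}\sum_{m\ge0}\sum_{k=0}^{mN}\phi_{mk}\,e^{2(m-k\alpha)x}.
$$

By Liouville–Green theory [14], $\chi$ is entire in $p^2$ and $\kappa$, and its asymptotic form holds for $|\mathrm{Im}\,x|<3\pi/2$. The coefficient $\phi_{mk}$ has degree $k$ in $\kappa$ and obeys

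$$
4(m-k\alpha)(p+m-k\alpha)\,\phi_{mk}=\sum_le_l(\kappa)\,\phi_{m-1,k-l},\qquad\phi_{00}=1. \tag{17}
$$

Put $D(p,\kappa)=\chi\phi'-\chi'\phi$. At $\kappa=0$ the solutions are the Bessel functions $K_p(e^x)$ and $I_p(e^x)$, so $D=1$. We check that $D$ has the four properties.

Property (a) follows from Eq. (17), because $m-k\alpha\ge gm$. The same bound shows that $D$ is entire in $\kappa$ for $\mathrm{Re}\,p\ge0$.

For (b), put $x=y+\ln p$ and $\tilde\kappa=\kappa p^{-2\alpha}$. The equation becomes $\psi''=p^2[1+U(y;\tilde\kappa)]\psi$. For $0\le\arg p\le\pi/2$, take the path that arrives at $y=-i\pi/8$ from the left in the direction $e^{-i\pi/8}$ and then runs horizontally. Along it,

$$
-\frac{3\pi}{16}\le\arg\big(\sqrt{1+e^{2y}}\,dy\big)\le-\frac{\pi}{16}.
$$

All other exponents in $U$ lie between $0$ and $2$. Hence $\mathrm{Re}\,p\int\sqrt{1+U}\,dy$ increases along the path for all $\tilde\kappa$ in a fixed small polydisc. The Liouville–Green approximation is then uniform and gives $D=e^{pF(\tilde\kappa)}[1+O(1/p)]$ with $F$ analytic. Cauchy's estimate in $\tilde\kappa$ yields (b). For negative $\arg p$, use the conjugate path.

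For (c), the only denominator in Eq. (17) that vanishes at $p=n\alpha-1$ has $m=1$ and $k=n$. The residue of the order-$n$ part of $\phi$ solves the unperturbed equation and equals

$$
4^{-p-1}\frac{\Gamma(-p)}{\Gamma(1+p)}\,e_n(\kappa)\,I_{-p}(e^x).
$$

The Wronskian of $K_p$ and $I_{-p}$ is one, so this gives exactly Eq. (14).

For (d), the equation is invariant under $(x,\kappa)\to(x\pm i\pi,q^{\pm2}\kappa)$. This multiplies $\phi$ by $e^{\pm i\pi p}$ and turns $\chi$ into solutions $\chi_\pm\simeq\mp i\sqrt{\pi/2}\,U^{-1/4}e^{\Omega}$. The growing parts cancel in the sum, so $\chi_++\chi_-=C(p^2,\kappa)\chi$. Taking the Wronskian with $\phi$ gives Eq. (15) for $D$, with the even function $C$ in place of $M$.

We conclude that

$$
A(p,\kappa)=D(p,\kappa). \tag{18}
$$

For real $\omega\ne0$ and $\kappa_a\ge0$, the solution $\chi$ is real. As $x\to-\infty$ it behaves as $\mathrm{Re}\,[\Gamma(i\omega)D(i\omega,\kappa)(e^x/2)^{-i\omega}]$, so $D(i\omega,\kappa)$ cannot vanish. The series (10) therefore converges for small $\kappa$ and continues without singularity to all positive couplings.

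Normalize $\psi\simeq\cos(\omega x-\vartheta)$ at $x\to-\infty$. Then $\vartheta=\arg D+\text{const}$, and Eq. (13) gives $W_a=-\pi^{-1}\kappa_a\partial_{\kappa_a}\vartheta$. Integrating $(\psi\,\delta\psi'-\psi'\delta\psi)'=\delta U\,\psi^2$ gives $\omega\,\delta\vartheta=-\int\delta U\,\psi^2dx$. Applying this to a change of $\kappa_a$ and to a translation of $x$, we find

$$
W_a=\frac1{\pi\omega}\int(1-\mathcal T_a)U\psi^2dx,\qquad \int U'\psi^2dx=\omega^2.
$$

Since $U'=2g(1+r\sum_b\mathcal T_b)U$, it follows that

$$
W_a=\frac{V}{2\pi}\,\frac{1-\overline{\mathcal T}_a}{1+r\sum_b\overline{\mathcal T}_b}. \tag{19}
$$

Substitution in Eq. (6) gives Eq. (5). The linear conductance is obtained from the $\omega=0$ solution of Eq. (4).

The low-energy limit provides a check far from the weak barrier where the derivation began. Restore the units and put $\Pi=\prod_a\kappa_a>0$. At low energy $U\simeq\Pi e^{2gx}$, so $\psi=K_{iV/2\pi T}(\sqrt U/2\pi gT)$, and Eq. (5) becomes

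$$
I_a\simeq\frac{V}{2\pi\kappa_a}\left[\frac{(4\pi gT)^2}{\Pi}\right]^r\frac{\Gamma(1+r)^2}{\Gamma(2+2r)}\left|\frac{\Gamma(1+r+iV/2\pi T)}{\Gamma(1+iV/2\pi T)}\right|^2. \tag{20}
$$

This is the known form for electron tunneling between two half-wires [1]. Its amplitude in each channel is now fixed by the $u_a$.

## III. ($T=0$) Current–voltage curve and counting statistics

Take $V>0$. As $T\to0$, Eq. (4) becomes semiclassical, and the local average of $\psi^2$ is proportional to $(\omega^2-U)^{-1/2}$ in the allowed region. The potential is increasing, so we can use $\epsilon=\sqrt U$ as the variable. Equation (5) reduces to

$$
I_a=\frac{V}{2\pi}\int_0^{\pi/2}d\varphi\,\sin\varphi\ \frac{\mathcal T_a}{1+r\sum_b\mathcal T_b}\bigg|_{\epsilon=\omega\sin\varphi},\qquad
\frac{d\mathcal T_a}{d\ln\epsilon}=\frac{2r\,\mathcal T_a(1-\mathcal T_a)}{1+r\sum_b\mathcal T_b}. \tag{21}
$$

The second equation has the form of the one-loop flow of Refs. [9]. A single integral over that flow thus gives the exact current at any interaction strength.

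For the total current $I$, Eq. (21) gives $V-2\pi rI=gV\int d\varphi\,\sin\varphi\,(dx/d\ln\epsilon)$. The relation between $x$ and $\epsilon$ can be written in two ways:

$$
y=\epsilon^{-2\alpha}\prod_a(1+\kappa_ay)^\alpha\quad(y=e^{-2\alpha x}),\qquad
y=\Big(\frac{\epsilon^2}{\Pi}\Big)^r\prod_a\Big(1+\frac{y}{\kappa_a}\Big)^{-r}\quad(y=e^{2\alpha x}).
$$

Lagrange's formula states that $y=vP(y)$ implies $d\ln y/d\ln v=\sum_{n\ge0}v^n[y^n]P(y)^n$, where $[y^n]$ extracts a coefficient. Integrating term by term gives the weak- and strong-barrier series, each in its own domain of convergence:

$$
V-2\pi rI=gV\,\mathcal G_{-\alpha}\big(\kappa_a\omega^{-2\alpha}\big)=V\,\mathcal G_r\big(\kappa_a^{-1}(\omega^2/\Pi)^r\big), \tag{22}
$$

$$
\mathcal G_\mu(v_a)=\sum_{n\ge0}\frac{\Gamma(3/2)\,\Gamma(1+n\mu)}{\Gamma(3/2+n\mu)}\ [y^n]\prod_a(1+v_ay)^{-n\mu}.
$$

Weak-barrier terms with $n\alpha\ge1$ follow by continuation in $\alpha$. This is allowed because the integral can be written as a loop around the turning point, which makes its Taylor coefficients analytic in $\alpha$. For $N=1$ these are the series of Ref. [3]. Equation (22) extends the duality of Ref. [7] to unequal channels.

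We now turn to fluctuations. Let $S$ be the interaction-picture evolution operator over a long time $t_m$. Let $\hat n_a$ count the net backscattering events in channel $a$, with $\hat n_a|0\rangle=0$. The generating function is $Z=\langle0|S^\dagger e^{\lambda\cdot\hat n}S|0\rangle$.

In each term of $S$, the derivative $u_a\partial_{u_a}$ gives the number of $b_a^+$ plus the number of $b_a^-$, while $\hat n_a$ gives their difference. Hence

$$
\hat n_aS|0\rangle=\Big[u_a\partial_{u_a}S+2iS\int dt\,b_{a,H}^-(t)\Big]|0\rangle, \tag{23}
$$

where $b_{a,H}^-$ is the Heisenberg operator. By Eq. (9), it is a sum of strings $O$ with total charge $Q\le0$.

This sign constraint implies that, in the stationary limit,

$$
\langle0|S^\dagger e^{\lambda\cdot\hat n}S\;b_{a,H}^-(t)|0\rangle=Z\,\langle b_a^-\rangle. \tag{24}
$$

To see this, use the linked-cluster expansion. The difference between the two sides, divided by $Z$, is a sum of integrated cumulants $\langle b(s+s_1);\dots;b(s+s_m);O\rangle$ with $m\ge1$. As usual in stationary perturbation theory, we integrate over the common time $s$ at fixed relative times. In each term of a cumulant, only the correlator containing $O$ depends on $s$. It does so through

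$$
e^{iQ\omega s}\prod_{j,k}\big[i(s+s_j-t_k-i0)\big]^{c_{jk}},
$$

where $t_k$ are the times in $O$. This factor is analytic in the lower half-plane, and the product behaves as $s^{-2\Delta}$. There are three cases:

- If $Q<0$, the factor decays exponentially in the lower half-plane.
- If $Q=0$ but some $Q_a\ne0$, then $\Delta\ge2$.
- If all $Q_a=0$, the product is $1+O(s^{-2})$, and the constant cancels in the cumulant.

In each case the contour can be closed and the integral vanishes. This gives Eq. (24).

Multiply Eq. (23) by $\langle0|S^\dagger e^{\lambda\cdot\hat n}$ and take the real part. For $\Theta=\lim t_m^{-1}\ln Z$ we obtain

$$
(\partial_{\lambda_a}-\kappa_a\partial_{\kappa_a})\Theta=W_a.
$$

The zero-temperature limit of Eq. (19) is $W_a=\kappa_a\partial_{\kappa_a}\Phi$, where $\Phi=-\pi^{-1}\mathrm{Re}\int\sqrt{\omega^2-U}\,dx$ up to a constant. Since $\Theta=0$ at $\lambda=0$, the solution is $\Theta=\Phi(\kappa_ae^{\lambda_a})-\Phi(\kappa_a)$.

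By Eq. (6), the transmitted charge is $\theta_a=\omega t_m/2\pi-n_a+\alpha\sum_bn_b$. The free field adds nothing extensive at $T=0$. To count $\theta_a$ with fields $\xi_a$, set $\lambda_a=-\xi_a+\alpha\sum_b\xi_b$ and shift $x$ by $\frac12\sum_b\xi_b$. The shift cancels the drift term and leaves

$$
\boxed{\;\lim_{t_m\to\infty}\frac{\ln\langle e^{\xi\cdot\theta}\rangle}{t_m}
=\frac1\pi\,\mathrm{Re}\int_{-\infty}^{\infty}dx\left\{\sqrt{\omega^2-U}-\sqrt{\omega^2-U\prod_a\big[1+\mathcal T_a(e^{\xi_a}-1)\big]}\right\}}\tag{25}
$$

Derivatives with respect to the real fields $\xi_a$ give all joint cumulants. As $\alpha\to0$ the $\mathcal T_a$ become constants, and Eq. (25) reduces to the Levitov–Lesovik formula [15]. For $N=1$ it reproduces the statistics of Ref. [5].

The second cumulant of the total charge, per unit time, is

$$
C_2=\frac{V}{2\pi}\int_0^{\pi/2}d\varphi\,\sin\varphi\ \frac{\sum_a\mathcal T_a(1-\mathcal T_a)}{\big(1+r\sum_b\mathcal T_b\big)^3}\bigg|_{\epsilon=\omega\sin\varphi}. \tag{26}
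$$

At low voltage $C_2/I\to1$, as required for the tunneling of whole electrons.

## IV. ($|\epsilon_0|\gg\Gamma$) Spin-dependent scattering by the dot

Consider a level at energy $\epsilon_0$, of width $\Gamma$, in a wire with a spin-independent interaction. Then $N=2$, and the amplitudes are unequal in two natural situations:

- An empty level with a local Zeeman splitting gives $u_\sigma\propto1/\epsilon_{0\sigma}$.
- A singly occupied level with a frozen spin gives $u_{\uparrow,\downarrow}\propto|U_{2k_F}\pm J_2^z/4|$. Here $U_{2k_F}$ and $J_2^z$ are the potential and longitudinal exchange backscattering amplitudes, in the notation of Ref. [2].

In both cases the potential has three terms:

$$
U=e^{2x}+(\kappa_\uparrow+\kappa_\downarrow)e^{(1+g)x}+\kappa_\uparrow\kappa_\downarrow e^{2gx}. \tag{27}
$$

When the amplitudes differ strongly, Eq. (21) describes two successive crossovers. As the voltage decreases, $2\pi I/V$ falls from $2g$ to a plateau at $2g/(1+g)$, and then vanishes as $V^{1/g-1}$.

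Equation (5) also gives the spin polarization of the current:

$$
\frac{I_\uparrow-I_\downarrow}{I_\uparrow+I_\downarrow}=\frac{\kappa_\downarrow-\kappa_\uparrow}{\kappa_\uparrow+\kappa_\downarrow+2X},\qquad
X=\frac{\int e^{2x}\psi^2dx}{\int e^{(1+g)x}\psi^2dx}>0. \tag{28}
$$

Its magnitude is therefore bounded by $|u_\downarrow^2-u_\uparrow^2|/(u_\downarrow^2+u_\uparrow^2)$ at every voltage and temperature. The bound does not depend on $g$, and it is reached as $V,T\to0$, where $X\to0$.

## V. Discussion and Conclusion

A transmission of the rational form used in Ref. [2] does enter the exact solution. It defines the potential in Eq. (4), and the current depends on its average over the scattering state. This holds for any number of channels with independent amplitudes, and it includes the equal-amplitude models of Refs. [3,4,6–8]. At zero temperature the same transmissions determine every cumulant through Eq. (25).

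The inverse of the conductance matrix in Eq. (6) is $2\pi(\delta_{ab}+r)$. This is the resistance matrix of $N$ ballistic channels in series with a resistor $R=rh/e^2$. Our formulas therefore also solve the dynamical Coulomb blockade of a multichannel contact in the scaling limit, for any $R$. They extend the one-channel result of Safi and Saleur [16].

The derivation is an all-orders summation in the continuum model. Values beyond the radius of convergence are obtained by analytic continuation in the couplings; we have not separately constructed the steady state at strong coupling. The scatterer must be independent of energy on the scales $V$ and $T$. The resonant regime and Kondo spin flips are not covered.
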